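# SUPERRIGIDITY OF HOLOMORPHIC CONNECTIONS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A connection on a vector bundle $E$ over a smooth variety $X$ is a first order object. In the combinatorial language of L. Breen and W. Messing [7], it identifies the fibres of $E$ at the two ends of each infinitesimal edge $(x_0,x_1)\in\Delta^1_X$. Its curvature is the holonomy around infinitesimal triangles, and is given in a local frame by the structural equation $\delta^1\omega=d\omega+[\omega]^{(2)}$ ([7] theorem 3.3). Only when the curvature vanishes does the connection define a representation of the fundamental group. M. Atiyah proved in [1] that, on a compact Kähler manifold, the first order datum already forces the real Chern classes of $E$ to vanish. He asked whether it also forces $E$ to possess a flat connection.

On a curve every holomorphic connection is flat, and the bundles which carry one were determined by A. Weil [21]. In higher dimension, positive answers were obtained by I. Biswas [5] under a semipositivity hypothesis on the tangent bundle, and by Biswas and S. Dumitrescu [6] on Calabi-Yau manifolds. These hypotheses make $E$ semistable, after which the theory of C. Simpson [18] provides a flat structure. That route is closed on varieties whose flat bundles may themselves be unstable.

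In this text we answer Atiyah's question for the compact quotients $X=\Gamma\backslash G/K$ of the irreducible bounded symmetric domains of rank at least two, and we classify the bundles concerned. We prove (theorem 4.3) that *a holomorphic vector bundle on such an $X$ admits a holomorphic connection if and only if it is the flat bundle associated to a representation*

$$\bigoplus_i V_i\otimes U_i$$

*of $\Gamma$, where the $V_i$ are algebraic representations of $G_{\mathbb C}$ and the $U_i$ are unitary representations of $\Gamma$.* The answer is also positive for principal bundles with reductive structure group (corollary 4.4).

For a bundle already known to be flat, this description comes from the superrigidity theorem of G. Margulis [15]. Our result says that the flatness hypothesis can be removed. Margulis' proof, like the proof by harmonic maps [17], starts from a representation of $\Gamma$, and here there is none to start from. Nor can one hope to prove that the given connection is flat, since this is false (remark 4.5).

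We work on a bundle of flag varieties $Y$ over $X$, and measure the degree of a sheaf along a single foliation of $Y$ by discs, the one attached to the highest root. The use of a semipositive form and of its null directions goes back to N. Mok's metric rigidity theorem [16], and degrees along a foliation were used for Higgs bundles by V. Koziarz and J. Maubon [13]. The associated Harder-Narasimhan filtration is invariant in the directions orthogonal to the highest root, much as the Lyapunov filtration in Margulis' proof is invariant under a centralizer. This invariance requires no assumption on the curvature.

The first section describes $Y$ and a class of vector bundles on it which we call elementary. In the second, we prove a Bogomolov inequality for the degenerate polarization defined by the discs, and show that a stable sheaf for which it is an equality is elementary (theorem 2.2). In the third, we show that a connection forces this equality on all the factors of the Harder-Narasimhan filtration. In the last section we reconstruct $E$ from its factors, with the help of a variant of the splitting operators of [8]. Reducible domains, balls and non-compact quotients are not treated here.

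## 1. The flag bundle and its elementary vector bundles

**1.1** Let $G$ be a real form of Hermitian type of a simply connected simple complex group $G_{\mathbb C}$. We assume throughout that $G$ has real rank at least two. Let $T$ be a maximal torus of a maximal compact subgroup $K$. Let $\Gamma\subset G$ be a cocompact lattice which contains the centre and, modulo the centre, acts freely on $G/K$. We set

$$X=\Gamma\backslash G/K,\qquad Y=\Gamma\backslash G/T,\qquad M=\Gamma\backslash G .$$

The Lie algebra $\mathfrak g$ acts on $M$ by left-invariant vector fields.

Write $\mathfrak g_{\mathbb C}=\mathfrak p^-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^+$, so that $G/K$ is open in $G_{\mathbb C}/P$ with $P=K_{\mathbb C}\exp\mathfrak p^+$. Choose a Borel subgroup $B$ with $T\subset B\subset P$. Then $G/T$ is the inverse image of $G/K$ in $G_{\mathbb C}/B$. Thus $\pi:Y\to X$ is a holomorphic bundle of flag varieties, and $Y$ is projective. We denote its dimension by $n$.

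Let $\Psi$ be the set of roots in the nilradical $\mathfrak n$ of $\operatorname{Lie}B$. The words simple and dominant refer to $\Psi$, and $w_0$ is the longest element of the Weyl group. An *ordering* is a real linear form $\kappa$ on weights which is positive on $\Psi$ and injective on the weight lattice.

The highest root $\theta$ and the unique non-compact simple root $\nu$ are the highest and lowest weights of the $K$-module $\mathfrak p^+$. Since the rank is at least two, some root of $\mathfrak p^+$ is orthogonal to $\theta$. As $\theta$ is dominant, it follows that

$$\langle\nu,\theta^\vee\rangle=0. \tag{1.1.1}$$

The simple roots fall into two sets $S_0$ and $S_1$, according as $\langle\alpha,\theta^\vee\rangle$ equals $0$ or $1$. By (1.1.1), those in $S_1$ are compact.

Let $H\subset G$ be the subgroup $SU(1,1)$ attached to $\theta$. We have $\mathfrak g=\mathfrak h\oplus\mathfrak z\oplus\mathfrak m$, where $\mathfrak z$ centralizes $\mathfrak h$ and $\theta^\vee$ has eigenvalues $\pm1$ on $\mathfrak m_{\mathbb C}$. The space $\mathfrak m=[\mathfrak h,\mathfrak m]$ generates $\mathfrak g$, because $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a non-zero ideal.

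**1.2** Let $W$ be a $B$-module and $U$ a unitary representation of $\Gamma$, both of finite dimension. In such pairs the centre is always assumed to act trivially on $W\otimes U$. We denote by $[W]\otimes U$ the associated bundle on $Y$. Its holomorphic sections are the functions $s:G\to W\otimes U$ such that

$$s(\gamma gt)=(t^{-1}\otimes\gamma)s(g),\qquad \xi s+\xi\cdot s=0\quad(\xi\in\mathfrak n),$$

where $\xi s$ is the derivative and $\xi\cdot s$ the action on $W$. We write $\mathcal L_\mu=[\mathbb C_\mu]$. The cotangent bundle of $Y$ is $[\mathfrak n]$. If $V$ is a $G_{\mathbb C}$-module, then $[V]\otimes U=\pi^*E_{V\otimes U}$, where $E_\rho$ denotes the flat bundle on $X$ with monodromy $\rho$.

Set $\epsilon_\beta=1$ for non-compact and $\epsilon_\beta=-1$ for compact roots. The smooth tangent bundle of $Y$ is the direct sum of complex line fields indexed by $\Psi$. For each $\beta\in\Psi$, let $\omega_\beta$ be an invariant semipositive $(1,1)$-form whose kernel is the sum of the other line fields. With a suitable normalization, the Chern form of $\mathcal L_\mu$ is ([12] §4)

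$$c(\mu)=\sum_{\beta\in\Psi}\epsilon_\beta\langle\mu,\beta^\vee\rangle\,\omega_\beta . \tag{1.2.1}$$

As $\mu$ runs through all real weights, these are the closed invariant real 2-forms. For a compact simple root $\alpha$, the corresponding line field is tangent to a $\mathbb P^1$-fibration of $Y$, whose fibres we call $\alpha$-*lines*. The degree of $\mathcal L_\mu$ on them is $-\langle\mu,\alpha^\vee\rangle$.

The set $\Psi'=\{\epsilon_\beta\beta\}$ is the image of $\Psi$ under the longest element of the Weyl group of $K$. It is therefore a positive system, in which $\theta$ is a simple root and $\nu$ is the highest root.

The forms $\tau_\beta=\bigwedge_{\beta'\ne\beta}\omega_{\beta'}$ are closed, since there is no non-zero invariant form of degree $2n-1$. Let $\mathcal F$ be a torsion-free sheaf of rank $r$ on $Y$. Averaging over $M$ the coefficients of a representative of $c_1(\mathcal F)/r$ gives a form $c(\mu)$ with the same integrals against all the $\tau_\beta$. We call $\mu=\operatorname{wt}(\mathcal F)$ the *weight* of $\mathcal F$, and $\langle\mu,\theta^\vee\rangle$ its *slope*.

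The $\tau_\beta$-degrees of the subsheaves of $\mathcal F$ are bounded above, by the Chern-Weil formula. The $\tau_\theta$-degrees are also discrete, since $\tau_\theta$ is proportional to the $(n-1)$st power of an integral semipositive form (1.2.1). Harder-Narasimhan and Jordan-Hölder filtrations therefore exist for our slope (see [11]). Stability refers to this slope unless another is named.

A simple root $\alpha$ determines a holomorphic quotient $\Omega^1_Y\to\mathcal L_\alpha$. An $\alpha$-*connection* is a map $\mathcal F\to\mathcal F\otimes\mathcal L_\alpha$ satisfying the corresponding Leibniz rule. The following is a case of Bott's vanishing theorem.

**Lemma 1.1.** *If a torsion-free sheaf $\mathcal F$ has an $\alpha$-connection, then $\langle\operatorname{wt}(\mathcal F),\alpha^\vee\rangle=0$.*

*Proof.* The line bundle $\det\mathcal F$ inherits an $\alpha$-connection. Extend it to a smooth connection of type $(1,0)$. Its curvature vanishes on the line field of $\alpha$, so its product with $\tau_\alpha$ is zero. □

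**1.3** The dynamics of $H$ will mostly enter through the following version of the Mautner phenomenon.

**Lemma 1.2.** *Let $M^\circ\subset M$ be the inverse image of a non-empty Zariski open subset of $Y$, and $(\mathcal V,\nabla)$ a bundle with unitary connection on $M^\circ$. Let $Q$ be a finite-dimensional $\mathfrak h$-module, and $\phi:Q\to C^\infty(M^\circ,\mathcal V)$ a linear map such that $\nabla_\xi\phi(q)=\phi(\xi q)$ for $\xi\in\mathfrak h$. Then $\phi$ vanishes on $\mathfrak hQ$.*

*Proof.* The space $\mathfrak hQ$ is spanned by vectors $q$ such that $\xi q=kq$ for some hyperbolic $\xi\in\mathfrak h$ and some real $k\neq0$. Almost every orbit of $\exp(t\xi)$ stays in $M^\circ$, and along it $|\phi(q)|$ is multiplied by $e^{kt}$. Poincaré recurrence gives $\phi(q)=0$. □

In particular, if $\nabla$ is flat, a section $s$ killed by $\mathfrak h$ is parallel. Indeed, the lemma applied to $\phi(\xi)=\nabla_\xi s$ shows that $s$ is killed by $\mathfrak m$, which generates $\mathfrak g$.

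**Definition 1.3.** *A holomorphic vector bundle on $Y$ is* elementary *if it has a Hermitian metric whose Chern curvature $F$ satisfies $\frac{i}{2\pi}F=c(\mu)\,\mathrm{id}$ for some real weight $\mu$.*

Such a bundle is semistable of weight $\mu$, and is a direct sum of elementary bundles with irreducible holonomy. When $\mu$ is integral it has the form $\mathcal L_\mu\otimes U$, since $G/T$ is simply connected. Its restriction to an $\alpha$-line is a sum of copies of one line bundle. Hence $\langle\mu,\alpha^\vee\rangle\in\mathbb Z$ for every compact simple root $\alpha$.

**Lemma 1.4.** *i) If an elementary bundle of slope $b\le0$ has a non-zero holomorphic section, then its weight is zero and the section is parallel.*

*ii) If $\theta^\vee$ acts by zero on the $B$-module $W$, then $H^0(Y,[W]\otimes U)=W^B\otimes U^\Gamma$.*

*Proof.* On $M$, the form $c(\mu)$ is the differential of an invariant 1-form which vanishes on the root spaces. Correcting the Chern connection by this form gives a flat unitary connection $\nabla$. A holomorphic section $s$ satisfies $\nabla_{\mathfrak n}s=0$, and $\nabla_\xi s=-\mu(\xi)s$ for $\xi\in\mathfrak t_{\mathbb C}$. Choose $e\in\mathfrak g_\theta$ with $[e,\bar e]=\theta^\vee$. Integration by parts gives

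$$\|\nabla_{\bar e}s\|^2=-(\nabla_e\nabla_{\bar e}s,s)=b\,\|s\|^2 .$$

So $\mathfrak h$ kills $s$. Hence $s$ is parallel and $\mu=0$.

In *ii)*, $\mathfrak g_\theta$ acts by zero on $W$. The same computation shows that $s$ is a constant function. □

Let $\mathcal C_b$ be the category of vector bundles which are successive extensions of elementary bundles of slope $b$. By *i)*, a map between irreducible elementary bundles of slope $b$ is zero or an isomorphism. By induction on lengths, $\mathcal C_b$ is closed under kernels and cokernels of maps of sheaves. It is thus an abelian category, whose simple objects are the irreducible elementary bundles. By the *weights* of an object we mean those of its composition factors.

**Lemma 1.5.** *Let $\mathcal A$ be elementary, of slope zero and weight $\gamma$, with $H^1(Y,\mathcal A)\ne0$.*

*i) If $\langle\gamma,\alpha^\vee\rangle>0$ for a compact simple root $\alpha$, then $\gamma=\alpha\in S_0$.*

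*ii) If $\langle\gamma,\nu^\vee\rangle\le0$, then $\gamma$ is a simple root.*

*Proof.* Set $m=\langle\gamma,\alpha^\vee\rangle$. If $m=1$, then $\mathcal A$ is acyclic on the $\alpha$-lines, and hence on $Y$. If $m\geq2$, duality on the $\alpha$-lines gives, as in [10],

$$H^1(Y,\mathcal A)\simeq H^0(Y,\mathcal A\otimes\mathcal L_{-(m-1)\alpha}).$$

The bundle on the right has slope at most zero, so $\gamma=(m-1)\alpha$ by lemma 1.4. Pairing with $\alpha^\vee$ gives $m=2$, which proves *i)*.

If *i)* does not apply and $\langle\gamma,\nu^\vee\rangle\le0$, then $\gamma$ is antidominant and orthogonal to $\theta$. Hence $\gamma=0$, and $\mathcal A$ is the flat bundle of a unitary representation $U$. By Hodge theory, $H^1(Y,\mathcal A)$ is a summand of $H^1(\Gamma,U)$. This group is zero, because $\Gamma$ has Kazhdan's property (T) [4]. □

**Lemma 1.6.** *For $\alpha\in S_1$, every short exact sequence in $\mathcal C_b$ splits on every $\alpha$-line $\ell$.*

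*Proof.* Let $\mathcal A',\mathcal A''$ be simple objects. By lemma 1.5 *i)*, $\operatorname{Ext}^1(\mathcal A'',\mathcal A')=0$ when the summands of $\mathcal A'|_\ell$ have smaller degree than those of $\mathcal A''|_\ell$. Every object therefore has a composition series in which these degrees are non-increasing from subobject to quotient. Such a series splits on $\ell$.

It follows that $\mathcal G|_\ell\simeq\mathcal G'|_\ell\oplus\mathcal G''|_\ell$ whenever $\mathcal G$ is an extension of $\mathcal G''$ by $\mathcal G'$. Counting dimensions, the functor $\operatorname{Hom}(\mathcal G''|_\ell,-)$ is exact on the restricted sequence, which therefore splits. □

## 2. Stability along the highest root

**2.1** Let $\lambda_0$ be a real weight with $\langle\lambda_0,\theta^\vee\rangle=0$ and $\langle\lambda_0,\beta^\vee\rangle>0$ for all other $\beta\in\Psi'$. The form

$$\eta=c(\lambda_0)=\sum_{\beta\ne\theta}\eta_\beta\,\omega_\beta$$

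is semipositive, and its kernel is the line field of $\theta$. Let $R$ be a real $(1,1)$-form with values in Hermitian endomorphisms. In terms of its components along the line fields,

$$\operatorname{tr}(R\wedge R)\wedge\eta^{n-2}=C\sum_{\beta\ne\theta}\eta_\beta^{-1}\big(\operatorname{tr}(R_{\theta\theta}R_{\beta\beta})-|R_{\theta\beta}|^2\big)\,dV , \tag{2.1.1}$$

where $C>0$ and $dV$ is the invariant volume form of total mass one. In particular,

$$\int_Y c(\mu)^2\wedge\eta^{n-2}=C\,\langle\mu,\theta^\vee\rangle\langle\mu,\zeta\rangle,\qquad \zeta=\sum_{\beta\in\Psi'-\{\theta\}}\frac{\beta^\vee}{\langle\lambda_0,\beta^\vee\rangle}. \tag{2.1.2}$$

**Lemma 2.1.** *The weight $\lambda_0$ can be chosen so that $\zeta$ is a linear combination of the coroots $\alpha^\vee$ with $\alpha\in S_0$.*

*Proof.* The reflection in $\theta$ fixes $\lambda_0$ and permutes $\Psi'-\{\theta\}$. Hence $\langle\theta,\zeta\rangle=0$.

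Let $\Lambda$ be the space of weights orthogonal to $\theta$ and to $S_0$. By (1.1.1), the pairing with $\nu^\vee$ is constant on $\lambda_0+\Lambda$. Since $\nu$ is the highest root of $\Psi'$, the $\Psi'$-dominant part of $\lambda_0+\Lambda$ is compact. Replace $\lambda_0$ by a point of this set at which $\prod_{\beta\ne\theta}\eta_\beta$ is maximal. The logarithmic derivative of this product is $\zeta$, so $\Lambda$ now annihilates $\zeta$. Finally, $\Lambda+\mathbb R\theta$ is the annihilator of the coroots of $S_0$. □

We fix such an $\eta$. For a torsion-free sheaf $\mathcal A$ of rank $r$ and weight $\mu$, we set

$$d(\mathcal A)=\int_Y\big(2\operatorname{ch}_2(\mathcal A)-r\,c(\mu)^2\big)\wedge\eta^{n-2}.$$

**Theorem 2.2.** *A stable reflexive sheaf $\mathcal A$ on $Y$ satisfies $d(\mathcal A)\le0$. If $d(\mathcal A)=0$, then $\mathcal A$ is an elementary vector bundle.*

**2.2** We first construct a metric on $\mathcal A$. Let $\Sigma$ be the singular set of $\mathcal A$, which has codimension at least three. For a metric on $\mathcal A|_{Y-\Sigma}$ with curvature $F$, we write $R=\frac i{2\pi}F-c(\mu)\,\mathrm{id}$. Choose an invariant Kähler form $\omega$ and set

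$$\eta_\varepsilon=\eta+\varepsilon\omega,\qquad \Omega_\varepsilon=\eta_\varepsilon^{n-2}\wedge\eta_t\qquad(0\le\varepsilon\le t).$$

By the boundedness and discreteness of degrees noted in 1.2, we may fix $t>0$ so small that $\mathcal A$ is stable for every $\Omega_\varepsilon$. Although $\eta$ is degenerate, the closed form $\Omega_0$ is strictly positive, since every $\tau_\beta$ occurs in it with a positive coefficient. The operators $u\mapsto i\partial\bar\partial u\wedge\Omega_\varepsilon$ are therefore uniformly elliptic.

**Lemma 2.3.** *There is a smooth Hermitian metric on $\mathcal A|_{Y-\Sigma}$ such that*

$$R\wedge\Omega_0=0,\qquad d(\mathcal A)\le\int_{Y-\Sigma}\operatorname{tr}(R\wedge R)\wedge\eta^{n-2}.$$

*Proof.* We use X. Chen's extension of the Bando-Siu theorem ([9] theorem 1.1). It states that a reflexive sheaf which is stable for a product of $n-1$ Kähler forms has, on its locally free locus, a Hermite-Einstein metric for that product with square integrable curvature. For $\varepsilon>0$ this gives metrics $h_\varepsilon$ with $R_\varepsilon\wedge\Omega_\varepsilon=0$ and $R_\varepsilon\in L^2$.

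*The Chern-Weil formula.* We claim that

$$\int_{Y-\Sigma}\operatorname{tr}(R_\varepsilon\wedge R_\varepsilon)\wedge\eta_\varepsilon^{n-2}=\int_Y\big(2\operatorname{ch}_2(\mathcal A)-r\,c(\mu)^2\big)\wedge\eta_\varepsilon^{n-2}. \tag{2.2.1}$$

The $(n-2)$nd power of a Fubini-Study form is an average of linear surface sections, almost all of which avoid $\Sigma$. The integrable form $\operatorname{tr}(R_\varepsilon\wedge R_\varepsilon)$ thus has the expected cohomological pairing with it. By Tian's theorem [19], Kähler forms with rational class are uniform limits of multiples of Fubini-Study forms, and hence so is $\eta_\varepsilon$. This gives (2.2.1).

The integrand on the left is pointwise non-positive. Indeed, the quadratic form $x\mapsto x^2\wedge\eta_\varepsilon^{n-2}$ on real $(1,1)$-covectors has exactly one positive eigenvalue. It is positive on $\eta_t$, and $R_\varepsilon$ is orthogonal to $\eta_t$. By Fatou's lemma, it now suffices to show that constant multiples of the $h_\varepsilon$ converge smoothly on $Y-\Sigma$ along a sequence $\varepsilon\to0$.

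*The upper bound.* Choose generating sections $s_j$ of a twist of $\mathcal A$ by an ample Hermitian line bundle, and let $h_*$ be the quotient metric on $\mathcal A|_{Y-\Sigma}$. It extends smoothly to a vector bundle on a modification of $Y$, and its form $R_*$ is integrable. Set $g_\varepsilon=h_*^{-1}h_\varepsilon$ and

$$u_\varepsilon=\log\operatorname{tr}g_\varepsilon=\log\sum_j|s_j|^2_{h_\varepsilon}.$$

On $Y-\Sigma$ we have, with $C$ independent of $\varepsilon$,

$$i\partial\bar\partial u_\varepsilon\ge-C(1+|R_\varepsilon|)\,\omega,\qquad i\partial\bar\partial u_\varepsilon\wedge\Omega_\varepsilon\ge-C\,dV .$$

Apply the first inequality on local families of parallel discs whose boundaries stay away from $\Sigma$. Almost all of these discs avoid $\Sigma$, and Green's formula on them shows that $\max(u_\varepsilon,-k)\in L^2$ for every $k$.

Since $\Sigma$ has real codimension at least six, there are cut-off functions along $\Sigma$ whose first and second derivatives tend to zero in $L^2$. The second inequality therefore holds across $\Sigma$ for the functions $\max(u_\varepsilon,-k)$, and $u_\varepsilon$ is bounded above. Rescale $h_\varepsilon$ so that $\sup u_\varepsilon=0$. Green's formula on $Y$ then bounds $\int|u_\varepsilon|\,dV$ uniformly. Thus $g_\varepsilon\le1$, and $\int\operatorname{tr}g_\varepsilon\,dV$ is bounded away from zero.

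*The lower bound.* The line bundle $\det\mathcal A$ has smooth Hermite-Einstein metrics which depend smoothly on $\varepsilon\in[0,t]$. By the same removal argument, $\det h_\varepsilon$ differs from these by a constant factor. We claim that this factor stays away from zero.

Suppose that it tends to zero along a sequence. We follow Uhlenbeck and Yau ([20] §4; see [14] §3.4 for non-Kähler metrics). Integrating their pointwise inequality for $\operatorname{tr}g_\varepsilon^\sigma$ against the cut-off functions gives, for $0<\sigma\le1$,

$$\|g_\varepsilon^{-\sigma/2}\partial_{h_*}g_\varepsilon^\sigma\|^2+2\pi\int\operatorname{tr}(R_*g_\varepsilon^\sigma)\wedge\Omega_\varepsilon\le0 .$$

A subsequence of $g_\varepsilon$ converges weakly in $W^{1,2}_{\rm loc}$ and almost everywhere, to a limit $g\ne0$ with $\det g=0$. As in *loc. cit.*, $p=\lim_{\sigma\to0}(1-g^\sigma)$ is a weakly holomorphic projector, and

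$$\|\bar\partial p\|^2\le2\pi\int\operatorname{tr}(R_*p)\wedge\Omega_0 .$$

By the regularity theorem of [20], $p$ is the projector onto a coherent subsheaf of $\mathcal A|_{Y-\Sigma}$, of rank strictly between $0$ and $r$. This subsheaf extends across $\Sigma$, since meromorphic maps to a Grassmannian do. By the Chern-Weil formula, the last inequality says that its $\Omega_0$-slope is at least that of $\mathcal A$. This contradicts stability.

*Convergence.* The $g_\varepsilon^{\pm1}$ are now locally uniformly bounded on $Y-\Sigma$. Over a Kähler base this implies local gradient bounds ([2] proposition 1). It does so here as well: otherwise rescaling would give a non-constant solution on flat $\mathbb C^n$, bounded together with its inverse, and the Kähler estimate on large balls excludes this. Elliptic regularity provides the convergent sequence. □

**2.3** *Proof of theorem 2.2.* The equation $R\wedge\Omega_0=0$ has the form

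$$\sum_{\beta\ne\theta}\eta_\beta^{-1}R_{\beta\beta}=-aR_{\theta\theta}$$

with $a>0$. The expression (2.1.1) therefore becomes

$$-C\Big(a|R_{\theta\theta}|^2+\sum_{\beta\ne\theta}\eta_\beta^{-1}|R_{\theta\beta}|^2\Big)dV .$$

So $d(\mathcal A)\le0$. Suppose that equality holds. Then, on the inverse image $M^\circ$ of $Y-\Sigma$,

$$R(\xi,\cdot)=0\qquad\text{for all }\xi\in\mathfrak h. \tag{2.3.1}$$

Let $\mathcal P$ be the algebra of smooth sections of $\operatorname{End}\mathcal A$ over $M^\circ$ which are killed by $\nabla_{\mathfrak h}$, where $\nabla$ is the Chern connection. It is closed under adjoints. The pointwise scalar product of two elements is killed by $\mathfrak h$, and so is constant. Hence $\mathcal P$ has finite dimension.

By (2.3.1) and the Bianchi identity, $R:\wedge^2\mathfrak g\to C^\infty(M^\circ,\operatorname{End}\mathcal A)$ satisfies the hypothesis of lemma 1.2. All components of $R$ thus lie in $\mathcal P$. Again by (2.3.1), the lemma applies to $\xi\mapsto\nabla_\xi f$ for $f\in\mathcal P$. So $\mathcal P$ is stable under $\nabla_{\mathfrak g}$.

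Decompose $\mathcal P=\bigoplus\mathcal P_\chi$ under $T$, so that $\mathcal P_\chi$ consists of smooth sections of $\operatorname{End}\mathcal A\otimes\mathcal L_\chi$. The set of $\chi$ which occur is symmetric and orthogonal to $\theta$, and $\nabla_{\mathfrak g_\beta}\mathcal P_\chi\subset\mathcal P_{\chi-\beta}$.

Suppose that some $\chi\ne0$ occurs, and take the smallest one for an ordering $\kappa$. A non-zero $f\in\mathcal P_\chi$ is then holomorphic, and $f^2=0$. But $f$ is a non-zero map $\mathcal A\to\mathcal A\otimes\mathcal L_\chi$ between stable sheaves of equal slope, so it is injective. This is a contradiction.

Thus $\mathcal P=\mathcal P_0$. Its elements are holomorphic endomorphisms of $\mathcal A$, and hence are scalars. The curvature of $\mathcal A$ is therefore a scalar closed invariant form. On a small ball, a conformal change makes the metric flat away from $\Sigma$. The complement of $\Sigma$ in the ball is simply connected, so the reflexive sheaf $\mathcal A$ is free on the ball and the metric extends. □

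**2.4** Subvarieties of codimension two can be invisible to $\eta^{n-2}$. The next proposition shows that they create no new extensions between bundles of equal slope. Cohomology is taken in the Zariski topology.

**Proposition 2.4.** *Let $Z\subset Y$ be a closed algebraic subset of codimension at least two. Suppose that $\eta^{n-2}$ has integral zero on each component of codimension two. Then $H^1(Y,\mathcal A)\to H^1(Y-Z,\mathcal A)$ is surjective for every $\mathcal A\in\mathcal C_0$.*

*Proof.* Removing a subset of codimension at least three does not change $H^1$, so we may assume that $Z$ has pure codimension two. It suffices to prove that $H^2_Z(Y,\mathcal A)=0$ for $\mathcal A$ elementary. Let $\mathcal N$ be the normal bundle of $Z_{\rm reg}$. The leading polar part of a non-zero class is a non-zero algebraic section

$$\sigma\in H^0(Z',\mathcal A\otimes\det\mathcal N\otimes\operatorname{Sym}^k\mathcal N)$$

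for some $k\geq0$ and some component $Z'$ of $Z_{\rm reg}$. We will show that no such section exists.

By hypothesis, the kernel of $\eta$ is tangent to $Z_{\rm reg}$. By analyticity, the inverse image of $Z$ in $M$ is $H$-invariant. So is the inverse image $\tilde Z$ of $Z'$, because a complex analytic set is smooth wherever it is a real analytic submanifold. The tangent spaces $\mathfrak s_x\subset\mathfrak g$ of $\tilde Z$ contain $\mathfrak t+\mathfrak h$, and satisfy $\mathfrak s_{xg}=\operatorname{Ad}(g)^{-1}\mathfrak s_x$ for $g\in H$.

The image of $\mathfrak s_x$ in $\mathfrak g/(\mathfrak t+\mathfrak h)$ is therefore stable under the complex structure $J$ and all its $H$-conjugates. On $\mathfrak m$, the operator $J$ is the action of $h_0=-i\theta^\vee\in\mathfrak h$. On the image of $\mathfrak z$, the group $H$ acts trivially. Hence $gJg^{-1}-J$ is the action of $\operatorname{Ad}(g)h_0-h_0$, and these elements span $\mathfrak h$. So $\mathfrak s_x$ is $H$-stable, and is constant along $H$-orbits.

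This has two consequences. First, $H$ preserves the finite Riemannian volume of $\tilde Z$, since it acts on $\mathfrak s_x$ with determinant one. Second, along the disc in $Y$ swept out by $xH$, the bundle $\mathcal N$ is homogeneous. As $[\mathfrak g_\theta,\mathfrak g_{\mathbb C}]\subset\operatorname{Lie}B$, it is an orthogonal holomorphic sum of line bundles with Chern forms $0$ or $-\omega_\theta$. The number $m(x)$ of the latter vanishes exactly when $\mathfrak m\subset\mathfrak s_x$.

It follows that $u=\log|\sigma|^2$ satisfies $\frac i{2\pi}\partial\bar\partial u\ge m(x)\,\omega_\theta$ on this disc. Fix $g\in H-T$. The mean value inequality gives

$$\int_{H\cap T}u(xkg)\,dk\ \ge\ u(x)+c\,m(x)$$

with $c>0$. The function $u$ is integrable, since on a suitable resolution of the closure of $Z'$ the Hermitian bundle $\mathcal N$ extends smoothly and $\sigma$ is meromorphic. Integrating over $\tilde Z$, we find that $m=0$ almost everywhere. Then $\mathfrak m$ is tangent to $\tilde Z$, which is impossible because $\mathfrak m$ generates $\mathfrak g$. □

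## 3. The graded bundle associated to a connection

**3.1** Let $E$ be a vector bundle on $X$. Let $F^\bullet$ be the Harder-Narasimhan filtration of $\pi^*E$, indexed so that $F^b/F^{>b}$ is semistable of slope $b$. We set

$$\operatorname{gr}^b(E)=(F^b/F^{>b})^{**}.$$

This is functorial for all holomorphic maps of bundles, and $\operatorname{gr}^b(E^*)=\operatorname{gr}^{-b}(E)^*$. For example, let $V_b$ be the $b$-eigenspace of $\theta^\vee$ in a $G_{\mathbb C}$-module $V$, viewed as the $B$-module $V_{\ge b}/V_{>b}$. Then

$$\operatorname{gr}^b(E_{V\otimes U})=[V_b]\otimes U. \tag{3.1.1}$$

**Theorem 3.1.** *Suppose that $E$ has a holomorphic connection. Then $\operatorname{gr}^b(E)$ belongs to $\mathcal C_b$, and has an $\alpha$-connection for every $\alpha\in S_0$.*

*Proof.* For $\alpha\in S_0$, the pulled-back connection induces an $\mathcal O_Y$-linear map $F^b\to(\pi^*E/F^b)\otimes\mathcal L_\alpha$. This map is zero, because $\mathcal L_\alpha$ has slope zero. So $\operatorname{gr}^b(E)$ inherits an $\alpha$-connection. Lemmas 1.1 and 2.1 give

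$$\langle\operatorname{wt}(\operatorname{gr}^bE),\zeta\rangle=0. \tag{3.1.2}$$

Refine $F^\bullet$ to a filtration with stable torsion-free quotients $\mathcal A_i$, of ranks $r_i$ and weights $\mu_i$. Grouping these by slope, and using (2.1.2) and (3.1.2), we obtain

$$\sum_ir_i\int_Yc(\mu_i)^2\wedge\eta^{n-2}=C\sum_b b\operatorname{rk}(\operatorname{gr}^bE)\,\langle\operatorname{wt}(\operatorname{gr}^bE),\zeta\rangle=0 .$$

Let $Z_i$ be the effective cycle of codimension two defined by $\mathcal A_i^{**}/\mathcal A_i$. Since $\operatorname{ch}_2(E)=0$ in real cohomology [1], it follows that

$$0=\sum_i\Big(d(\mathcal A_i^{**})-2\int_{Z_i}\eta^{n-2}\Big).$$

By theorem 2.2, each $\mathcal A_i^{**}$ is elementary and each integral is zero.

Let $Z$ be the union of the supports of the $\mathcal A_i^{**}/\mathcal A_i$. On $Y-Z$, the sheaf $\operatorname{gr}^b(E)$ is a successive extension of elementary bundles of slope $b$. By proposition 2.4, these extensions extend one after another to $Y$. The resulting object of $\mathcal C_b$ agrees with $\operatorname{gr}^b(E)$, since both are reflexive. □

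**3.2** By (1.1.1), the bundles $\operatorname{gr}^b(E)$ have $\nu$-connections. We now draw the consequences of this.

Let $\mathcal G\in\mathcal C_b$ have a $\nu$-connection, and let $\mathcal A\subset\mathcal G$ be a simple subobject of weight $\lambda$. Set $\mathcal S^{-1}=0$ and $\mathcal S^0=\mathcal A$. Define $\mathcal S^{k+1}/\mathcal S^k$ inductively as the image of the $\mathcal O_Y$-linear map

$$(\mathcal S^k/\mathcal S^{k-1})\otimes\mathcal L_{-\nu}\longrightarrow\mathcal G/\mathcal S^k$$

induced by the connection. This is a morphism in $\mathcal C_b$, so each non-zero image is simple. The process ends with a subobject $\mathcal S(\mathcal A)$ preserved by the connection, which we call the *string* of $\mathcal A$. Its factors are $\mathcal A\otimes\mathcal L_{-k\nu}$ for $0\le k\le m$. Lemma 1.1, applied to the string, gives

$$\langle\lambda,\nu^\vee\rangle=m. \tag{3.2.1}$$

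**Lemma 3.2.** *If $\mathcal G\in\mathcal C_b$ is non-zero and has a $\nu$-connection, then its weights are integral. In particular, $b$ is an integer.*

*Proof.* Integrality on the compact simple coroots holds for all elementary bundles. Integrality on $\nu^\vee$ follows from (3.2.1), since $\mathcal G$ is a successive extension of strings. □

**Proposition 3.3.** *Let $\mathcal G\in\mathcal C_b$ have a $\nu$-connection, and let $\lambda$ be its largest weight for an ordering $\kappa$. Then $\mathcal G$ has an elementary subobject of weight $\lambda$ such that $\lambda$ is not a weight of the quotient.*

*Proof.* Let $\mathcal A$ be simple of weight $\lambda$. It suffices to show that $\dim\operatorname{Hom}(\mathcal A,\mathcal G)$ is the multiplicity of $\mathcal A$ in $\mathcal G$, for every $\mathcal G$ with a $\nu$-connection and with no weight larger than $\lambda$.

This is clear for a string. In general, choose a string $\mathcal S(\mathcal A')\subset\mathcal G$, and let $\lambda'$ be the weight of $\mathcal A'$. By induction on the length, it is enough to lift to $\mathcal G$ any embedding of $\mathcal A$ in $\mathcal G/\mathcal S(\mathcal A')$. Such an embedding generates a string $\mathcal S(\mathcal A)$. Its inverse image in $\mathcal G$ is an extension of bundles with $\nu$-connection, with class in

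$$\mathbb H^1(Y,\ \mathcal H\to\mathcal H\otimes\mathcal L_\nu),\qquad\mathcal H=\mathcal Hom(\mathcal S(\mathcal A),\mathcal S(\mathcal A')). \tag{3.2.2}$$

We show that this group is zero. The filtrations of the two strings give a filtration of the complex whose graded differential is $\mathcal O_Y$-linear. By (3.2.1), this differential is the identity of $\mathcal Hom(\mathcal A,\mathcal A')$ tensored with the lowering operator $y$ on the space of maps between two irreducible $\mathfrak{sl}_2$-modules. The $\mathfrak{sl}_2$-weight of a summand of weight $\gamma$ is $\langle\gamma,\nu^\vee\rangle$.

The cokernel of the differential is thus a sum of elementary bundles of slope zero with $\langle\gamma,\nu^\vee\rangle\ge2$. It has no sections, by lemma 1.4.

The kernel is a sum of elementary bundles of slope zero with $\langle\gamma,\nu^\vee\rangle\le0$. A map commuting with $y$ is determined by its value on the highest vector, so here $\gamma=\lambda'-\lambda-k\nu$ with $k\ge0$. Then $\kappa(\gamma)\le0$, and $\gamma$ is not a simple root. By lemma 1.5 *ii)*, the kernel has no $H^1$. Hence (3.2.2) vanishes. □

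## 4. The flatness theorem

**4.1** Let $V$ be the irreducible $G_{\mathbb C}$-module with highest weight $\lambda$, and $U$ an irreducible unitary representation of $\Gamma$. The highest weight line defines a subbundle $\mathcal L_\lambda\otimes U\subset\pi^*E_{V\otimes U}$.

**Proposition 4.1.** *If $E$ has a holomorphic connection, then every map $\mathcal L_\lambda\otimes U\to\pi^*E$ is the restriction of $\pi^*f$ for some holomorphic map $f:E_{V\otimes U}\to E$.*

*Proof.* The centre of $\mathfrak k$ gives a grading $V=\bigoplus_{p\le0}V^p$. The spaces $\mathfrak p^\pm$ have degree $\pm1$, and $V^0$ is the kernel of $\mathfrak p^+$. Let $\mathcal V^p$ be the corresponding decreasing Hodge filtration of $\mathcal V=E_{V\otimes U}$. By the Borel-Weil theorem on the fibres of $\pi$, the given map comes from a map $\mathcal V^0\to E$. We must extend it to $\mathcal V$.

The action of $\mathfrak p^+$ on $V$ is $P$-equivariant. It gives an $\mathcal O_X$-linear action of $\Omega^1_X$ on $\mathcal V$, which raises the filtration by one. Equip $\mathcal Hom(\mathcal V,E)$ with the connection induced by those of $\mathcal V$ and $E$. For a local section $f$ with $\nabla f=\sum\phi_i\otimes f_i$, set

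$$(\square f)(v)=\sum f_i(\phi_i\cdot v).$$

This defines a morphism of sheaves $\square:\mathcal Hom(\mathcal V,E)\to\mathcal Hom(\mathcal V/\mathcal V^0,E)$.

Suppose that $f$ vanishes on $\mathcal V^{p+1}$, with $p<0$. By Griffiths transversality, so does $\square f$. On $\mathcal V^p/\mathcal V^{p+1}$ we have

$$\square f=-f\circ\sum_i\xi_i\,\xi^i ,$$

where $(\xi^i)$ and $(\xi_i)$ are dual bases of $\mathfrak p^+$ and $\mathfrak p^-$. For a scalar product on $V$ invariant under the compact form of $G_{\mathbb C}$, we may choose $\xi_i$ adjoint to $\xi^i$. The sum is therefore positive definite on $V^p$.

It follows that $\square$ restricts to an automorphism of $\mathcal Hom(\mathcal V/\mathcal V^0,E)$. Locally, the map $\mathcal V^0\to E$ thus has a unique extension $f$ with $\square f=0$. These extensions glue. □

**Proposition 4.2.** *Let $E$ have a holomorphic connection, and let $f:E_{V\otimes U}\to E$ be a holomorphic map. If $\operatorname{gr}(f)$ is non-zero on $\mathcal L_\lambda\otimes U$, then $\operatorname{gr}^b(f)$ is injective for every $b$.*

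*Proof.* Suppose not, and take the largest $b$ for which $\operatorname{gr}^b(f)$ has a kernel. This kernel contains a simple object $\mathcal L_\mu\otimes U$. By (3.1.1) and lemma 1.4 *ii)*, its embedding is given by a weight vector $x\in V_b$ with $\mathfrak nx\subset V_{>b}$. By hypothesis, $x$ is not a highest vector of $V$. So $e_\alpha x\ne0$ for a root vector $e_\alpha$ of some simple root $\alpha$, which must lie in $S_1$.

Let $W\subset V_{\ge b}/V_{\ge b+2}$ be the $B$-submodule spanned by $x$ and $V_{b+1}$. Consider the sequence

$$0\longrightarrow[V_{b+1}]\otimes U\longrightarrow[W]\otimes U\longrightarrow\mathcal L_\mu\otimes U\longrightarrow0 . \tag{4.1.1}$$

The slopes of $\pi^*E$ are integers, by lemma 3.2. Since $\operatorname{gr}^b(f)$ kills the right-hand term, $f$ induces a map $[W]\otimes U\to\operatorname{gr}^{b+1}(E)$. Its restriction to the left-hand term is $\operatorname{gr}^{b+1}(f)$, which is a monomorphism in $\mathcal C_{b+1}$. By lemma 1.6, this monomorphism has a retraction on an $\alpha$-line $\ell$. So (4.1.1) splits on $\ell$.

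On the other hand, the span of $x$ and $e_\alpha x$ is a direct summand of $W$ under $\mathfrak t_{\mathbb C}+\mathfrak g_\alpha$, with a complement inside $V_{b+1}$. The restriction of (4.1.1) to $\ell$ therefore has a twist of the Euler sequence of $\mathbb P^1$ as a direct summand. That sequence does not split, and we have a contradiction. □

**4.2** We call a representation of $\Gamma$ *standard* if it is a direct sum of representations $V\otimes U$ as in 4.1.

**Theorem 4.3.** *Let $X=\Gamma\backslash G/K$ be a compact quotient of an irreducible bounded symmetric domain of rank at least two, as in 1.1. The map $\rho\mapsto E_\rho$ is a bijection from isomorphism classes of standard representations of $\Gamma$ to isomorphism classes of holomorphic vector bundles on $X$ which admit a holomorphic connection. In particular, every such bundle admits a flat holomorphic connection.*

*Proof.* By (3.1.1), the composition factors of $\operatorname{gr}(E_{V\otimes U})$ are the $\mathcal L_\mu\otimes U$, where $\mu$ runs through the weights of $V$. By lemma 1.4, the bundle $\mathcal L_\mu\otimes U$ determines $\mu$ and $U$. Since a $G_{\mathbb C}$-module is determined by its character, $E_\rho$ determines $\rho$.

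Now let $E\ne0$ have a holomorphic connection. Every direct summand of $E$ also has one. By induction on the rank, it suffices to find a direct summand of the form $E_{V\otimes U}$.

Fix an ordering $\kappa$. Let $b$ be the largest slope of $\pi^*E$, and $\lambda$ the largest weight of $\operatorname{gr}^b(E)$. The saturated subsheaf $F^b\subset\pi^*E$ is reflexive, so it equals $\operatorname{gr}^b(E)$. By lemma 3.2 and proposition 3.3, it contains a simple object $\mathcal L_\lambda\otimes U$.

The weight $\lambda$ is dominant. For $\nu$ this is (3.2.1). For a compact simple root $\alpha$, it holds because $\pi^*E$ is trivial on the $\alpha$-lines. Proposition 4.1 now gives a map $f:E_{V\otimes U}\to E$, and $\operatorname{gr}(f)$ is injective by proposition 4.2. Since $w_0\theta=-\theta$, it follows that $w_0\lambda$ is a weight of $\operatorname{gr}^{-b}(E)$. Equivalently, $-w_0\lambda$ is a weight of $\operatorname{gr}^b(E^*)$.

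Apply the same argument to $E^*$, with the ordering $\kappa^*=-\kappa\circ w_0$. We obtain a slope $b^*$ and a weight $\lambda^*$ such that $-w_0\lambda^*$ is a weight of $\operatorname{gr}^{b^*}(E)$. Hence $b^*=b$, and

$$\kappa(\lambda)=\kappa^*(-w_0\lambda)\le\kappa^*(\lambda^*)=\kappa(-w_0\lambda^*)\le\kappa(\lambda).$$

Thus $\lambda^*=-w_0\lambda$.

By proposition 3.3 for $E^*$, the bundle $\operatorname{gr}^{-b}(E)$ has an elementary quotient $\mathcal Q$ of weight $w_0\lambda$, and this weight does not occur in the kernel. As $\operatorname{gr}^{-b}(f)$ is injective, $f$ embeds the lowest weight quotient $\mathcal L_{w_0\lambda}\otimes U$ of $[V]\otimes U$ in $\mathcal Q$. The object $\mathcal Q$ is semisimple. Composing with a retraction gives a map

$$q:\pi^*E\longrightarrow\mathcal L_{w_0\lambda}\otimes U$$

such that $q\circ\pi^*f$ is the canonical projection.

By proposition 4.1, the transpose of $q$ extends to a map $g:E_{V^*\otimes U^*}\to E^*$. The endomorphism ${}^tf\circ g$ of $E_{V^*\otimes U^*}$ is the identity on the highest weight subbundle. By proposition 4.2, it is generically injective. Its determinant is then a non-zero constant, so it is an automorphism. Hence $f$ is the inclusion of a direct summand. □

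**4.3** Atiyah also posed his question for principal bundles. The passage to reductive structure groups uses an equivariant lifting argument of the kind found in [3].

**Corollary 4.4.** *Let $L$ be a complex reductive group. A holomorphic principal $L$-bundle on $X$ which admits a holomorphic connection also admits a flat one.*

*Proof.* Embed $L$ in $GL_r$. The associated vector bundle is $E_\rho$ with $\rho$ standard. Standard representations are semisimple, by the Borel density theorem and Chevalley's theorem on tensor products. The uniqueness in theorem 4.3 shows that each $E_{V\otimes U}$ is indecomposable, so each $V\otimes U$ is irreducible. Hence the Zariski closure $\Pi$ of $\rho(\Gamma)$ is reductive, and all its algebraic representations are standard.

The ring of regular functions on the flat principal $\Pi$-bundle is

$$A=\bigoplus_W H^0(X,E_W)\otimes W^*=\mathbb C\oplus I ,$$

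where $W$ runs through the irreducible $\Pi$-modules and $I$ is the sum over the non-trivial ones. For such a $W$, the bundle $E_W$ has no trivial direct summand. The pairing between sections of $E_W$ and of $E_W^*$ is therefore zero, which shows that $I$ is an ideal.

The variety $GL_r/L$ is affine. The given $L$-bundle is thus described by a $\Pi$-equivariant point $s\in(GL_r/L)(A)$. Its reduction $s_0$ modulo $I$ is fixed by $\Pi$, and so describes a flat $L$-bundle. It remains to find an equivariant $g\in GL_r(A)$ with $gs_0=s$.

Replace $A$ by a finitely generated $\Pi$-stable subalgebra over which $s$ is defined. By Krull's theorem, the annihilator of $\bigcap I^k$ meets $1+I$. It is $\Pi$-stable, so it contains $1$, and $\bigcap I^k=0$. The isotypic components of $A$ have finite dimension. Each of them therefore maps isomorphically to that of $A/I^k$ for large $k$.

It thus suffices to construct $g$ modulo successive powers of $I$, starting from $g=1$. At each step the lifts form a non-empty affine space, because $GL_r\to GL_r/L$ is smooth. The reductive group $\Pi$ has a fixed point in this space. □

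**Remark 4.5.** *i)* In each rank, only finitely many vector bundles on $X$ admit a holomorphic connection. Indeed, a group with property (T) has only finitely many unitary representations of a given dimension, up to isomorphism.

*ii)* Connections with non-zero curvature exist on every such $X$. Choose $V$ so that the subbundle $\mathcal V^0\subset E_V$ is a high power $K_X^m$ of the canonical bundle. Take a non-zero $\phi\in H^0(X,K_X^m\otimes\Omega^1_X)$, and add it as an off-diagonal term to the flat connection of $E_V\oplus\mathcal O_X$. The curvature is $\nabla\phi$. Its component in $K_X^m\otimes T_X\otimes\Omega^2_X$ is, up to sign, $\mathrm{id}_{T_X}\wedge\phi$, which is non-zero. So in theorem 4.3 the flat connection must in general be a new one.
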